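\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\sy}{\boldsymbol{\Psi}}
\newcommand{\py}{\boldsymbol{\Phi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dom}{\mathscr{O}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

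\begin{document}
\title{Strong Solutions to Nonlinear SPDEs with Unbounded Noise\\ and Their Failure at a No-Slip Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Goodair's existence theorem for analytically strong solutions of SPDEs with unbounded noise, and give a second theorem for noise which violates the boundary condition. Together they settle the strong solution problem for the Navier-Stokes Equation with transport noise and the no-slip condition. For smooth enough noise of any size, tangent to the boundary, the solution is continuous in $W^{1,2}$ and square integrable in $W^{s,2}$ for every $s<3/2$, globally in 2D and locally in 3D. However, unless every noise field is a rigid motion, it is not square integrable in $W^{3/2,2}$ on any initial time interval, for an open dense set of data. For these data no strong solution exists, even locally.
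\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Transport noise, as in the Stochastic Advection by Lie Transport (SALT) of Holm [\cite{Holm}], leads to SPDEs whose diffusion coefficient loses a derivative. Goodair [\cite{G}] built a variational theory for such equations, written as
\begin{equation}\label{spde}
\sy_t=\sy_0+\int_0^t\cA(r,\sy_r)\,dr+\int_0^t\cG(r,\sy_r)\,d\cW_r
\end{equation}
over Hilbert spaces $V\hookrightarrow H\hookrightarrow U$. Its final existence result, [\cite{G}] Theorem 4.5, gives strong solutions with paths in $L^\infty([0,T];H)\cap L^2([0,T];V)$. Two questions are left open there. The first is continuity in $H$, which is obtained only if the noise maps $V$ into $H$ (Subsection 4.7). The second is whether the 2D Navier-Stokes Equation with SALT noise and the no-slip condition has strong solutions (Subsection 5.1). The latter is listed again as open in [\cite{G2}], along with its local analogue in 3D. Our results are as follows.

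\begin{itemize}
\item \textbf{Strong Solutions.} Theorem \ref{thmA} contains [\cite{G}] Theorem 4.5. It dispenses with the three hypotheses on martingale terms, the tightness hypotheses and the auxiliary space for the noise, and it allows random coefficients. For triples with the compatibility property considered in [\cite{G}] Subsection 4.7, continuity in $H$ is automatic. The reason is that along a strong solution the noise is \emph{forced} to take values in $H$.

\item \textbf{Noise Outside of $H$.} Theorem \ref{thmB} treats a class of equations whose noise takes values in a larger space $\bar H$. The solution is still continuous in $H$, and we give a necessary and sufficient condition for it to be square integrable in each space between $H$ and $V$.

\item \textbf{The No-Slip Problem.} For $W^{1,2}$ data the solution $u$ is continuous in $W^{1,2}$, globally in 2D and locally in 3D. With $\rho$ the distance to the boundary,
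$$u\in L^2_tW^{s,2}\ \text{ for all } s<\tfrac32,\qquad \rho^\alpha\nabla^2u\in L^2_tL^2_x\ \text{ for all }\alpha>\tfrac12$$
(Theorem \ref{thmNS1}). Either endpoint holds if and only if $u\in L^2_tW^{2,2}$, and this happens if and only if the projected noise has zero trace along the trajectory (Theorem \ref{thmNS2}). For every non-zero SALT noise admitted in [\cite{G}] Subsection 5.1 this fails for an open dense set of data. For non-degenerate noise it fails for every non-zero datum (Theorem \ref{thmNS3}). The second question thus has a negative answer in both dimensions, and the exponents above are optimal.
\end{itemize}

The closest positive result known to us is that of Li and Zhou [\cite{LZ}]. For sufficiently small transport noise on a convex polygon they obtain $u\in C_tW^{\varrho,2}\cap L^2_tW^{1+\varrho,2}$ for some $\varrho\in(0,1/2)$. They also point to the mapping properties of the Leray Projector as an obstruction to higher regularity. That the projector creates a tangential trace is noted in [\cite{G}, \cite{BPW}] as well. We need no smallness, reach continuity in $W^{1,2}$ and the whole range of exponents, and prove that the obstruction is realised by solutions. On the other hand, we work on smooth domains with smoother noise fields which are tangent to the boundary, so the setting of [\cite{LZ}] is not contained in ours.

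Among other abstract theories, [\cite{RSZ}] treats analytically weak solutions, while [\cite{AV}], applied in the triple $(V,H,U)$, requires $H$-valued noise. For scalar parabolic equations, the necessity of compatibility relations between noise and boundary condition goes back to Flandoli [\cite{Fl}], and the use of weights to avoid them to Krylov [\cite{Kr}].

The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the framework.
\item Section \ref{sec:A} proves Theorem \ref{thmA}. The two levels of Galerkin estimates follow [\cite{GZ}, \cite{G}], but we carry them out in probability, so that martingale terms never have to be estimated.
\item Section \ref{sec:B} proves Theorem \ref{thmB}. We use the classical device of subtracting a stochastic convolution, here that of the part of the noise which leaves $H$. The remaining noise differentiates this convolution, and the main step is to show that those particular derivatives lie in $H$. This is an abstract form of tangential differentiation, as in the conormal estimates of [\cite{MR}].
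\item Section \ref{sec:NS} treats the Navier-Stokes Equation. The projected noise is written as a Lie bracket, which preserves the no-slip condition, plus an operator of order zero, which need not.
\item Section \ref{sec:app} contains a Gr\"onwall lemma and the results which we quote.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic Framework}

We fix a filtered probability space satisfying the usual conditions, a horizon $T>0$, and a cylindrical Brownian motion $\cW=\sum_ie_iW^i$ over a separable Hilbert space $\mathfrak U$. For an operator $g$ on $\mathfrak U$ we write $g_i=ge_i$ and $\norm{g}_X^2=\sum_i\norm{g_i}_X^2$. Thus $\norm g_X$ is the norm of the Hilbert-Schmidt class $\mathscr L^2(\mathfrak U;X)$. Norms are infinite off their spaces. We abbreviate $L^p([0,T];X)$ to $L^pX$ and $C([0,T];X)$ to $CX$, also for operator-valued processes. Membership of a process in such a space is meant pathwise, almost surely. The constant $c$ may change from line to line.

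\subsection{Functional Framework}

As in [\cite{G}], $V\hookrightarrow H\hookrightarrow U$ are real separable Hilbert spaces and $H\hookrightarrow U$ is compact. There is an orthonormal basis $(a_k)\subset V$ of $U$ whose span is dense in $H$. The $U$-orthogonal projections $\cP_n$ onto $V_n=\operatorname{span}\{a_1,\dots,a_n\}$ are uniformly bounded on $H$. Hence $\cP_nf\to f$ in $H$ for $f\in H$, and by compactness
$$\epsilon_n:=\norm{I-\cP_n}_{\mathscr L(H;U)}\to0.$$
We write $\inner{\cdot}{\cdot}$ for the inner product of $U$ and for the pairing in $H\hookrightarrow U\hookrightarrow H^*$, through which $\cP_n$ extends to $H^*$. We set
$$\norm f_{UH,t}^2=\sup_{r\le t}\norm{f_r}_U^2+\int_0^t\norm{f_r}_H^2dr,\qquad \norm f_{HV,t}^2=\sup_{r\le t}\norm{f_r}_H^2+\int_0^t\norm{f_r}_V^2dr.$$

Let $A$ be the positive self-adjoint operator in $U$ given by $\inner{Af}{g}=\inner fg_H$, and let $\Pi_n$ be the projection onto its first $n$ eigenvectors. It generates a scale $U_s$ with norms $\norm f_s=\norm{A^{s/2}f}_U$, so that $U_{-1}=H^*$, $U_0=U$ and $U_1=H$. We call the triple \emph{compatible} if $V\hookrightarrow U_2$. Equivalently, $\inner{\cdot}{\cdot}_H$ extends to a continuous bilinear form on $U\times V$, which is the hypothesis used in [\cite{G}] Subsection 4.7.

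We shall twice use the following estimate. Let $\nu>0$, and let $y\in CH^*$ solve $\partial_ty+\nu Ay=f^1+f^2$ on $(0,T]$. Then
\begin{equation}\label{duhamel}
\norm y_{L^2H}\le c\left(\norm{y_0}_U+\norm{f^1}_{L^2H^*}+\norm{f^2}_{L^1U}\right).
\end{equation}
Indeed each eigenfunction coefficient of $y$ is continuous at $0$, so is given by Duhamel's formula, and (\ref{duhamel}) follows from Young's and Minkowski's inequalities.

The coefficients $\cA:\Omega\times[0,T]\times H\to H^*$ and $\cG:\Omega\times[0,T]\times H\to\mathscr L^2(\mathfrak U;U)$ are measurable, with the progressive $\sigma$-algebra on $\Omega\times[0,T]$. We suppress $(\omega,t)$. Initial conditions are always measurable with respect to the filtration at time $0$.

\section{Strong Solutions}\label{sec:A}

\subsection{Assumption Set A}

We suppose given a progressively measurable $h\ge1$ with paths in $L^1([0,T])$, a continuous adapted $\kappa\ge0$, a continuous non-decreasing $K:[0,\infty)\to[1,\infty)$, and constants $\gamma,c_n>0$. Put
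$$K_t(f,g)=K(\kappa_t+\norm f_U+\norm g_U),\qquad w_t(f,g)=h_t+\norm f_H^2+\norm g_H^2,$$
where a missing second argument is zero. The following hold for all $(\omega,t)$, $n\in\mathbb N$, $f,g\in H$, $\phi\in V$ and $\phi^n\in V_n$.

\begin{assumption}\label{assA1}
\begin{align}
\norm{\cA(f)}_{H^*}^2+\norm{\cG(f)}_U^2&\le K_t(f)w_t(f),\label{A1}\\
w_t(f,g)^{-1}\norm{\cP_n[\cA(f)-\cA(g)]}_U^2+\norm{\cP_n[\cG(f)-\cG(g)]}_U^2&\le c_nK_t(f,g)\norm{f-g}_H^2,\label{A2}\\
2\inner{\cA(f)-\cA(g)}{f-g}+\norm{\cG(f)-\cG(g)}_U^2&\le K_t(f,g)w_t(f,g)\norm{f-g}_U^2\notag\\
&\qquad-\gamma\norm{f-g}_H^2.\label{A3}
\end{align}
\end{assumption}

\begin{assumption}\label{assA2}
\begin{align}
\norm{\cA(\phi)}_U^2&\le K(\kappa_t+\norm\phi_H)\left[h_t+\norm\phi_V^2\right],\label{A4}\\
2\inner{\cP_n\cA(\phi^n)}{\phi^n}_H+\norm{\cP_n\cG(\phi^n)}_H^2&\le K_t(\phi^n)w_t(\phi^n)\left[1+\norm{\phi^n}_H^2\right]-\gamma\norm{\phi^n}_V^2.\label{A5}
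\end{align}
\end{assumption}

These form Assumption Set A. Assumption \ref{assA1} gives the Galerkin System and its convergence, while Assumption \ref{assA2} gives the higher regularity. When no weak solution is known in advance, we also ask for
\begin{equation}\label{A6}
2\inner{\cA(\phi)}{\phi}+\norm{\cG(\phi)}_U^2\le h_t\left[1+\norm\phi_U^2\right]-\gamma\norm\phi_H^2.
\end{equation}

\subsection{Definitions and Results}

\begin{definition}
A \emph{weak solution} of (\ref{spde}) is an adapted process $\sy\in CU\cap L^2H$ which satisfies (\ref{spde}) in $H^*$. It is a \emph{strong solution} if also $\sy\in L^\infty H\cap L^2V$ and $\cA(\sy)\in L^2U$, so that (\ref{spde}) holds in $U$.
\end{definition}

A separable Hilbert space $X\hookrightarrow U$ is a Borel subset of $U$, and the two Borel structures on it agree. Thus $\sy\mathbf 1_{\{\sy\in X\}}$ is progressively measurable in $X$. We use such versions without comment.

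\begin{theorem}\label{thmA}
Let Assumption Set A hold and let $\sy_0$ take values in $H$.
\begin{enumerate}
\item There is at most one weak solution of (\ref{spde}), and it is a strong solution.
\item If (\ref{A6}) holds, then a strong solution exists.
\item If the triple is compatible, then any strong solution satisfies $\sy\in CH$ and $\cG(\sy)\in L^2H$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of [\cite{G}] Theorem 4.5 imply ours, with $h$ constant and $\kappa=0$. In the numbering of [\cite{G}], the first inequality of Assumption 2.1 and Assumption 3.1 give (\ref{A1}). Assumption 2.4 gives (\ref{A2}), by density of $V$ in $H$, and Assumption 4.1 gives (\ref{A4}). The first inequalities of Assumptions 3.2, 4.2 and 2.2 give (\ref{A3}), (\ref{A5}) and (\ref{A6}). We do not use the second inequalities of these three assumptions, the Lipschitz bounds in Assumption 2.1, Assumption 2.3, or any hypothesis on an extension of $H$.
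\end{remark}

\subsection{The Galerkin System}

By (\ref{A1}) and (\ref{A2}), the equation
$$d\sy^n=\cP_n\cA(\sy^n)\,dt+\cP_n\cG(\sy^n)\,d\cW,\qquad\sy_0^n=\cP_n\sy_0,$$
is an SDE in $V_n$ whose coefficients are locally Lipschitz with pathwise integrable bounds. It has a unique solution up to an explosion time.

\begin{lemma}\label{lem:high}
Let $\tau_n\le T$ be stopping times preceding explosion. If $\norm{\sy^n}_{UH,\tau_n}$ is bounded in probability uniformly in $n$, then so is $\norm{\sy^n}_{HV,\tau_n}$.
\end{lemma}

\begin{proof}
By It\^o's formula and (\ref{A5}), Lemma \ref{gronwall} applies to $X=1+\norm{\sy^n}_H^2$ with $\alpha=K_t(\sy^n)w_t(\sy^n)$, $\beta=0$ and $y=\gamma\norm{\sy^n}_V^2$. The integrals $\int_0^{\tau_n}\alpha$ are bounded in probability, and $X_0\le1+c\norm{\sy_0}_H^2$.
\end{proof}

Next let $Y$ be either a weak solution, or $\sy^n$ with $n>m$. Put $\eta=\cP_mY-\sy^m$ and $\zeta=(I-\cP_m)Y$. Then $\eta_0=0$, and $Y-\sy^m=\eta+\zeta$ is an orthogonal sum in $U$. For a local martingale $M$,
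$$d\norm\eta_U^2=\left(2\inner{\cA(Y)-\cA(\sy^m)}{\eta}+\norm{\cP_m[\cG(Y)-\cG(\sy^m)]}_U^2\right)dt+dM.$$
Hence (\ref{A3}) gives
\begin{equation}\label{compare}
d\norm\eta_U^2\le\left(\alpha\norm\eta_U^2+\beta-\gamma\norm{Y-\sy^m}_H^2\right)dt+dM,
\end{equation}
where
$$\alpha=K_t(Y,\sy^m)w_t(Y,\sy^m),\qquad\beta=\alpha\norm\zeta_U^2+2|\inner{\cA(Y)-\cA(\sy^m)}{\zeta}|.$$

\subsection{Existence and Uniqueness of Strong Solutions}

\begin{proof}[Proof of Theorem \ref{thmA}, item 1]
Let $Y$ be a weak solution and set
$$\tau_m=T\wedge\inf\{t:\norm{Y-\sy^m}_{UH,t}\ge1\}.$$
Then $\norm{\sy^m}_{UH,\tau_m}\le1+\norm Y_{UH,T}$, so $\tau_m$ precedes explosion. By this bound and (\ref{A1}), both $\int_0^{\tau_m}\alpha$ and $\int_0^{\tau_m}\norm{\cA(Y)-\cA(\sy^m)}_{H^*}^2$ are dominated by a finite random variable independent of $m$.

Almost surely $\zeta\to0$ in $CU$, because $Y$ has compact range in $U$, and in $L^2H$, by dominated convergence. Thus $\int_0^{\tau_m}\beta\to0$ almost surely. Lemma \ref{gronwall} applied to (\ref{compare}) now shows that $\norm{Y-\sy^m}_{UH,\tau_m}\to0$ in probability. In particular $\PP(\tau_m<T)\to0$. The sequence $(\sy^m)$ does not depend on $Y$, so uniqueness follows.

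By weak compactness, $\{f\in CU:\norm f_{HV,T}\le\lambda\}$ is closed in $CU$. As $\sy^m_{\cdot\wedge\tau_m}\to Y$ in $CU$ in probability,
$$\PP(\norm Y_{HV,T}>\lambda)\le\sup_m\PP(\norm{\sy^m}_{HV,\tau_m}>\lambda).$$
The right side tends to $0$ as $\lambda\to\infty$, by Lemma \ref{lem:high}. So $Y\in L^\infty H\cap L^2V$, and $\cA(Y)\in L^2U$ by (\ref{A4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, item 2]
Apply Lemma \ref{gronwall} to $1+\norm{\sy^n}_U^2$, using (\ref{A6}), up to the exit time from a ball. The resulting bound depends neither on the ball nor on $n$. Hence there is no explosion and $\norm{\sy^n}_{UH,T}$ is bounded in probability. By Lemma \ref{lem:high} and (\ref{A4}), so are $\norm{\sy^n}_{HV,T}$ and $\norm{\cA(\sy^n)}_{L^2U}$.

Take $Y=\sy^n$ in (\ref{compare}). Now $\sup_t\norm\zeta_U\le\epsilon_m\norm{\sy^n}_{HV,T}$, so $\int_0^T\beta\to0$ in probability as $m\to\infty$, uniformly in $n>m$. By Lemma \ref{gronwall}, $(\sy^n)$ is Cauchy in probability in $CU\cap L^2H$. Call the limit $\sy$.

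For fixed $j$, (\ref{A2}) and the Cauchy-Schwarz inequality give $\cP_j\cA(\sy^n)\to\cP_j\cA(\sy)$ in $L^1U$ and $\cP_j\cG(\sy^n)\to\cP_j\cG(\sy)$ in $L^2U$, in probability. Thus (\ref{spde}) holds after applying $\cP_j$. Its integrals exist in $H^*$ by (\ref{A1}), and $\bigcup_jV_j$ is dense in $H$, so $\sy$ is a weak solution. It is strong by item 1.
\end{proof}

\subsection{Continuity}

The next proposition says that the regularity of a process passes to its diffusion coefficient. It is also the source of our negative results.

\begin{proposition}\label{prop:trace}
Let $Y\in CU$ be adapted and satisfy $dY=f\,dt+g\,d\cW$ in $H^*$, with progressively measurable $f\in L^1H^*$ and $g\in L^2U$. Fix $s\in(0,1]$ and $a\in[0,T)$, and put
$$J_t=\sup_{r\in[a,t]}\norm{Y_r}_s^2+\int_a^t\left(\norm{Y_r}_{s+1}^2+\norm{f_r}_{s-1}^2\right)dr.$$
Then almost surely, for every $b\in(a,T]$, $J_b<\infty$ implies $\int_a^b\norm{g_r}_s^2dr<\infty$.
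\end{proposition}

\begin{proof}
The process $J$ is adapted and non-decreasing. It is left-continuous, since $\norm\cdot_s$ is lower semicontinuous on $U$. For $R\in\mathbb N$ let $\tau=T\wedge\inf\{t\ge a:J_t>R\}$, so that $J_\tau\le R$ on $\{\tau>a\}$. It\^o's formula in finite dimensions gives, for $t\in[a,\tau]$,
$$\int_a^t\norm{\Pi_ng}_s^2\,dr=\norm{\Pi_nY_t}_s^2-\norm{\Pi_nY_a}_s^2-2\int_a^t\inner{\Pi_nf}{\Pi_nY}_s\,dr-M_t^n\le R-M^n_t,$$
where $M^n$ is a local martingale with $M^n_a=0$. Therefore $R-M^n_{\cdot\wedge\tau}$ is a non-negative local martingale, hence a supermartingale, and $\mathbb E\int_a^\tau\norm{\Pi_ng}_s^2\,dr\le R$. By monotone convergence, $\int_a^\tau\norm g_s^2\,dr<\infty$ almost surely. Finally, $J_b\le R$ implies $\tau\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, item 3]
Since $\sy\in CU\cap L^\infty H$, lower semicontinuity gives $\sup_t\norm{\sy_t}_H<\infty$. By compatibility $\sy\in L^2U_2$. Proposition \ref{prop:trace} with $s=1$ and $a=0$ yields $\cG(\sy)\in L^2H$. Proposition \ref{energy}, in the triple $U_2\hookrightarrow H\hookrightarrow U$, then gives $\sy\in CH$.
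\end{proof}

We do not know whether compatibility can be omitted from item 3.

\section{Noise Outside of $H$}\label{sec:B}

By Theorem \ref{thmA}, no strong solution theory in a compatible triple can accommodate noise which leaves $H$ along the solution. We now determine what remains true for such noise.

\subsection{Assumption Set B}

In this section $V=U_2$ and $\cP_n=\Pi_n$. We fix $\nu>0$, exponents $0<\mu<\theta\le1$, and a separable Hilbert space $\bar H$ with
$$H\hookrightarrow\bar H\hookrightarrow U_s\qquad\text{for every }s<\theta.$$
The coefficients have the form
\begin{equation}\label{structure}
\cA(f)=-\nu Af+\frac12\sum_iL_i^2f+\cF(f),\qquad\cG_i(f)=L_if+\cR_i(f).
\end{equation}

\begin{assumption}\label{B1}
The $L_i:\bar H\to U$ are linear, and there is $(\ell_i)\in\ell^2$ such that for $f,g\in\bar H$ and $\phi,\psi\in V$,
\begin{gather}
\norm{L_if}_U\le\ell_i\norm f_{\bar H},\qquad\norm{L_i\phi}_H\le\ell_i\norm\phi_V,\notag\\
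|\inner{L_if}{g}+\inner f{L_ig}|\le\ell_i\norm f_U\norm g_U,\label{skewU}\\
|\inner{L_i\phi}{\psi}_H+\inner\phi{L_i\psi}_H|\le\ell_i\norm\phi_H\norm\psi_H.\label{skewH}
\end{gather}
\end{assumption}

\begin{assumption}\label{B2}
The map $\cR:H\to\mathscr L^2(\mathfrak U;\bar H)$ is measurable and, for a non-decreasing function $K$,
$$\norm{\cR(f)}_{\bar H}+\norm{\cR(f)}_\mu^2\le K(\norm f_U)\left[1+\norm f_H\right].$$
\end{assumption}

\begin{assumption}\label{B3}
The map $\cF:H\to H^*$ has the following property. For each $\varepsilon>0$ there is a non-decreasing $K_\varepsilon$ such that, for $f,g\in H$, $\phi\in V$ and $z\in U_{1+\mu}$,
\begin{align}
\norm{\cF(f)-\cF(g)}_{H^*}^2&\le\varepsilon\norm{f-g}_H^2+K_\varepsilon(\norm f_U+\norm g_U)\left[1+\norm f_H^2+\norm g_H^2\right]\norm{f-g}_U^2,\label{F1}\\
\norm{\cF(\phi+z)}_U^2&\le\varepsilon\norm\phi_V^2+K_\varepsilon(\norm\phi_U+\norm z_U)\left[1+\norm z_{1+\mu}^4+\norm\phi_H^2\right]\left[1+\norm\phi_H^2\right].\label{F2}
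\end{align}
\end{assumption}

The roles of these assumptions are as follows.
\begin{itemize}
\item Assumption \ref{B1} describes the top order noise. It respects the boundary condition and may be of any size.
\item Assumption \ref{B2} describes a lower order noise, which need not respect the boundary condition.
\item Assumption \ref{B3} allows the nonlinearity to be shifted by a process which does not lie in $V$.
\end{itemize}

By (\ref{skewU}) there is $S_i\in\mathscr L(U)$, of norm at most $\ell_i$, with
\begin{equation}\label{Si}
\inner{L_if}{g}=-\inner f{L_ig}+\inner{S_if}{g},\qquad f,g\in\bar H.
\end{equation}
This formula extends $L_i$ to an operator $U\to H^*$ of norm at most $c\ell_i$, which defines $L_i^2:H\to H^*$ in (\ref{structure}). By (\ref{skewH}) and the density of $V$ in $H$, there is $E_i\in\mathscr L(H;H^*)$, of norm at most $\ell_i$, with
\begin{equation}\label{Ei}
\inner{L_if}{A\phi}+\inner f{L_i\phi}_H=\inner{E_i\phi}{f},\qquad f\in H,\ \phi\in V.
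\end{equation}

\subsection{Definitions and Results}

\begin{definition}
The space $\bar V$ consists of those $f\in H$ with $\norm f_{\bar V}^2:=\norm f_H^2+\sum_i\norm{L_if}_H^2<\infty$.
\end{definition}

Each $L_i:H\to U$ is bounded, so $\bar V$ is a separable Hilbert space. Moreover $V\hookrightarrow\bar V\hookrightarrow H$.

\begin{theorem}\label{thmB}
Let Assumption Set B hold, and let $\sy$ be a weak solution of (\ref{spde}), (\ref{structure}) with $\sy_0$ taking values in $H$. Set
$$Z_t=\int_0^te^{-\nu(t-r)A}\cR(\sy_r)\,d\cW_r.$$
\begin{enumerate}
\item We have $\sy-Z\in CH\cap L^2V$, and $Z\in L^2\bar V\cap CU_{1+s}$ for every $s<\theta$. Consequently
$$\sy\in CH\cap L^2U_{1+s}\ \ (s<\theta),\qquad\cA(\sy)+\nu A\sy\in L^2U,\qquad\cG(\sy)\in L^2\bar H.$$
\item Fix $s\in(0,1]$ and $a\in[0,T)$. Almost surely, for every $b\in(a,T]$,
$$\int_a^b\norm{\sy_r}_{1+s}^2dr<\infty\quad\Longleftrightarrow\quad\int_a^b\norm{\cR(\sy_r)}_s^2dr<\infty.$$
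In particular, $\sy$ is a strong solution if and only if $\cR(\sy)\in L^2H$.
\end{enumerate}
\end{theorem}

\subsection{The Stochastic Convolution}

\begin{lemma}\label{lem:tangential}
For $f\in\bar H$ we have $\int_0^T\norm{e^{-\nu tA}f}_{\bar V}^2\,dt\le c\norm f_{\bar H}^2$.
\end{lemma}

\begin{proof}
Let $z_t=e^{-\nu tA}f$. For $t>0$ and $v\in H$, (\ref{Si}) and (\ref{Ei}) give
$$\inner{L_iAz}{v}=-\inner{Az}{L_iv}+\inner{S_iAz}{v}=\inner{L_iz}{v}_H-\inner{E_iz}{v}+\inner{S_iAz}{v}.$$
Thus $y=L_iz$ solves
$$\partial_ty+\nu Ay=\nu E_iz-\nu S_iAz\qquad\text{on }(0,T].$$
Also $y\in CH^*$, because $z\in CU$, and $\norm{y_0}_U\le\ell_i\norm f_{\bar H}$. The spectral theorem gives
$$\norm z_{L^2H}\le c\norm f_U,\qquad\norm{Az}_{L^1U}\le c\norm f_\mu\int_0^Tt^{\mu/2-1}dt\le c\norm f_{\bar H}.$$
By (\ref{duhamel}), $\norm{L_iz}_{L^2H}\le c\ell_i\norm f_{\bar H}$. It remains to square and sum over $i$.
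\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X$ be a separable Hilbert space with $V\hookrightarrow X\hookrightarrow U$. Suppose that $\int_0^T\norm{e^{-\nu tA}f}_X^2dt\le c\norm f_{\bar H}^2$ for all $f\in\bar H$. Then $Z\in L^2X$.
\end{lemma}

\begin{proof}
By Assumption \ref{B2}, $g=\cR(\sy)\in L^2\bar H$. After stopping we may suppose that $\mathbb E\norm g_{L^2\bar H}^2<\infty$. By Tonelli's theorem,
$$\int_0^T\mathbb E\int_0^t\norm{e^{-\nu(t-r)A}g_r}_X^2\,dr\,dt\le c\,\mathbb E\norm g_{L^2\bar H}^2.$$
So for almost every $t$ the integral defining $Z_t$ exists in $X$, and by the It\^o isometry the left side equals $\mathbb E\norm Z_{L^2X}^2$.
\end{proof}

\subsection{The Exact Regularity}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $g=\cR(\sy)$. As $\sy\in CU\cap L^2H$, Assumption \ref{B2} gives $g\in L^4U_\mu$. By Proposition \ref{convolution} and the last two lemmas,
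$$Z\in CU\cap L^4U_{1+\mu}\cap L^2\bar V.$$

\emph{Step 1: the shifted equation.} The process $\py=\sy-Z$ is a weak solution, starting from $\sy_0$, of the equation with random coefficients
$$\tilde\cA(f)=-\nu Af+\frac12\sum_iL_i^2(f+Z_t)+\cF(f+Z_t),\qquad\tilde\cG_i(f)=L_i(f+Z_t).$$
Here $Z_t$ is replaced by $0$ on the null set of $(\omega,t)$ where $Z_t\notin\bar V\cap U_{1+\mu}$. We verify Assumption Set A with $\gamma=\nu$, $\kappa=\norm Z_U$ and
$$h=1+\norm Z_{\bar V}^2+\norm Z_{1+\mu}^4.$$

The bounds (\ref{A1}) and (\ref{A2}) follow from (\ref{F1}), together with the boundedness of $\sum_iL_i^2:H\to H^*$ and of $(L_i):H\to\mathscr L^2(\mathfrak U;U)$. For $v\in H$, (\ref{Si}) gives
$$\sum_i\left(\inner{L_i^2v}{v}+\norm{L_iv}_U^2\right)=\sum_i\inner{S_iL_iv}{v}\le\frac\nu2\norm v_H^2+c\norm v_U^2.$$
Combined with Young's inequality and (\ref{F1}) for $\varepsilon=\nu^2/16$, this proves (\ref{A3}).

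For $\phi\in V$ put $v_i=L_i(\phi+Z_t)$. Then $v_i\in H$, and
$$\Big(\sum_i\norm{v_i}_H^2\Big)^{1/2}\le c\norm\phi_V+\norm{Z_t}_{\bar V}.$$
Since $\sum_i\norm{L_iv_i}_U\le c\sum_i\ell_i\norm{v_i}_H$, this and (\ref{F2}) prove (\ref{A4}).

Now let $\phi\in V_n$. Then $\inner{\cP_n\tilde\cA(\phi)}{\phi}_H=\inner{\tilde\cA(\phi)}{A\phi}$, and $\cP_n$ is a contraction on $H$. By (\ref{Ei}),
\begin{align*}
\sum_i\left(\inner{L_iv_i}{A\phi}+\norm{v_i}_H^2\right)&=\sum_i\left(\inner{E_i\phi}{v_i}+\inner{v_i}{L_iZ_t}_H\right)\\
&\le c\left(\norm\phi_V+\norm{Z_t}_{\bar V}\right)\left(\norm\phi_H+\norm{Z_t}_{\bar V}\right)\\
&\le\frac\nu2\norm\phi_V^2+c\left(\norm\phi_H^2+\norm{Z_t}_{\bar V}^2\right).
\end{align*}
The viscous term contributes $-2\nu\norm\phi_V^2$. We also have
$$2\inner{\cF(\phi+Z_t)}{A\phi}\le\frac\nu4\norm\phi_V^2+\frac4\nu\norm{\cF(\phi+Z_t)}_U^2,$$
so (\ref{F2}) with $\varepsilon=\nu^2/16$ proves (\ref{A5}). Theorem \ref{thmA} now gives $\py\in CH\cap L^2V$.

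\emph{Step 2: continuity of $Z$.} Suppose that $\sy\in L^pH$ for some $p\ge2$. Then $g\in L^{2p}U_\mu$ by Assumption \ref{B2}, so $Z\in L^{2p}H$ by Proposition \ref{convolution}. Hence $\sy=\py+Z\in L^{2p}H$. By induction $\sy\in L^pH$ for all $p<\infty$.

It follows that $g\in L^p\bar H\subset L^pU_{s'}$ for all $p<\infty$ and $s'<\theta$. Proposition \ref{convolution} gives $Z\in CU_{1+s}$ for every $s<\theta$. The other claims of item 1 follow from $\sy\in L^2\bar V$, (\ref{F2}) and $g\in L^2\bar H$.

\emph{Step 3: the equivalence.} As $\py\in L^2V$, we may replace $\sy$ by $Z$ on the left side of item 2. We have $dZ=-\nu AZ\,dt+g\,d\cW$, with $Z\in CU_s$ and $\norm{AZ}_{s-1}=\norm Z_{s+1}$. The forward implication is therefore Proposition \ref{prop:trace}.

Conversely, for $R\in\mathbb N$ let $\tau=T\wedge\inf\{t\ge a:\int_a^t\norm g_s^2\,dr>R\}$. On $[a,\tau]$,
$$Z_t=e^{-\nu(t-a)A}Z_a+\int_0^te^{-\nu(t-r)A}\mathbf 1_{(a,\tau]}(r)g_r\,d\cW_r.$$
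The first term is square integrable in $V$, because $Z_a\in H$. The second is square integrable in $U_{1+s}$, by Proposition \ref{convolution}. If $\int_a^b\norm g_s^2\,dr\le R$ then $\tau\ge b$, which completes the proof.
\end{proof}

\section{Applications: Navier-Stokes with the No-Slip Condition}\label{sec:NS}

Let $\Dom\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded connected domain. Let $\rho\in C^\infty(\bar\Dom)$ be positive in $\Dom$ and equal to the distance to $\partial\Dom$ near $\partial\Dom$. We write $L^2_\sigma$ and $W^{1,2}_\sigma$ for the closures in $L^2$ and $W^{1,2}$ of the space $C^\infty_{0,\sigma}$ of divergence-free test fields, and $\cP$ for the Leray Projector. Take
$$U=L^2_\sigma,\qquad H=W^{1,2}_\sigma,\qquad V=H\cap W^{2,2},\qquad\bar H=U\cap W^{1,2},$$
with $\norm f_H=\norm{\nabla f}_{L^2}$. Then $A$ is the Stokes Operator, and we norm $V$ as $U_2$. The facts which we use about these spaces are collected in Proposition \ref{spaces}.

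We study the It\^o form of the Navier-Stokes Equation with Stratonovich noise,
\begin{equation}\label{NS}
du=\Big[-\nu Au-\cP(u\cdot\nabla u)+\frac12\sum_iG_i^2u\Big]dt+\sum_iG_iu\,dW^i,\qquad G_if=\cP(\xi_i\cdot\nabla f+C_if).
\end{equation}
The $\xi_i$ are vector fields and the $C_i$ are matrix fields, and we assume only that
\begin{equation}\label{noise}
\xi_i\in L^2_\sigma,\qquad\sum_i\left(\norm{\xi_i}_{W^{2,\infty}}^2+\norm{C_i}_{W^{1,\infty}}^2\right)<\infty.
\end{equation}
Thus each $\xi_i$ is divergence-free and tangent to the boundary, but need not vanish there.

Write $(D\xi)_{jk}=\partial_k\xi^j$. \emph{Pure transport} noise is the case $C_i=0$, and \emph{SALT} noise is the case $C_i=(D\xi_i)^\top$. In the latter case $B_i=\xi_i\cdot\nabla+C_i$ satisfies $B_i\nabla q=\nabla(\xi_i\cdot\nabla q)$. Hence $G_i^2=\cP B_i^2$, and (\ref{NS}) is the equation of [\cite{G}] Section 5.

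Our analysis rests on the decomposition
\begin{equation}\label{split}
G_i=L_i+R_i,\qquad L_if=\xi_i\cdot\nabla f-f\cdot\nabla\xi_i,\qquad R_if=\cP(M_if),\qquad M_i=C_i+D\xi_i.
\end{equation}
Lemma \ref{lem:verify} shows that $L_i$ needs no projection and maps $V$ into $H$. As in Section \ref{sec:B}, this defines $G_i^2:H\to H^*$. The obstruction to strong solutions is described by the closed subspace
$$\cN=\{f\in H:\ \cP(M_if)\text{ has zero trace on }\partial\Dom\text{ for every }i\}.$$
For $f\in V$, membership of $\cN$ says exactly that every $G_if$ satisfies the no-slip condition.

\subsection{Definitions and Results}

\begin{definition}
A \emph{local solution} of (\ref{NS}) is a pair $(v,\tau)$, where $\tau$ is a finite stopping time and $v$ is adapted, continuous in $U$ and pathwise bounded in $H$ on $[0,\tau]$, and satisfies (\ref{NS}) in $H^*$ up to $\tau$. It is a \emph{local strong solution} if also $\tau>0$ and $v\in L^2([0,\tau];V)$ almost surely.
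\end{definition}

\begin{theorem}\label{thmNS1}
Assume (\ref{noise}) and let $u_0$ take values in $W^{1,2}_\sigma$. There are a stopping time $\Theta>0$ and a solution $u$ of (\ref{NS}) on $[0,\Theta)$ with the following properties, almost surely.
\begin{enumerate}
\item If $N=2$ then $\Theta=\infty$. If $N=3$ then $\sup_{t<\Theta}\norm{u_t}_{L^4}=\infty$ on $\{\Theta<\infty\}$.
\item For all $b<\Theta$, $s<3/2$ and $\alpha>1/2$,
$$u\in C([0,b];W^{1,2}_\sigma)\cap L^2([0,b];W^{s,2}),\qquad\rho^\alpha\nabla^2u\in L^2([0,b]\times\Dom).$$
\item Every local solution $(v,\tau)$ with $v_0=u_0$ satisfies $\tau<\Theta$ and $v=u$ on $[0,\tau]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmNS2}
In the setting of Theorem \ref{thmNS1}, fix $a\ge0$. Almost surely, for every $b\in(a,\Theta)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u\in L^2([a,b];W^{2,2})$;
\item[(b)] $\rho^{1/2}\nabla^2u\in L^2([a,b]\times\Dom)$;
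\item[(c)] $u\in L^2([a,b];W^{3/2,2})$;
\item[(d)] $u_t\in\cN$ for all $t\in[a,b]$.
\end{enumerate}
\end{theorem}

By a \emph{rigid motion} we mean a field $x\mapsto Jx+x_0$ with $J$ a constant antisymmetric matrix. The only rigid motion which vanishes on $\partial\Dom$ is zero.

\begin{theorem}\label{thmNS3}
Assume (\ref{noise}), with SALT or pure transport noise.
\begin{enumerate}
\item If some $\xi_i$ is not a rigid motion, then $\cN\ne H$. Hence $H\setminus\cN$ is open and dense, and it contains fields in $C^\infty_{0,\sigma}$.
\item If the span of the $\xi_i$ is dense in $L^2_\sigma$, then $\cN=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume (\ref{noise}) and let $u_0\in H\setminus\cN$ be deterministic. Then almost surely $u\notin L^2([0,b];W^{3/2,2})$ for every $b\in(0,\Theta)$, and (\ref{NS}) has no local strong solution. For SALT noise, local strong solutions exist for all $u_0\in H$ if and only if every $\xi_i$ is a rigid motion. If the $\xi_i$ vanish on $\partial\Dom$, as in [\cite{G}] Subsection 5.1, this means that the noise is zero.
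\end{corollary}

\begin{proof}
Apply Theorem \ref{thmNS2} with $a=0$, item 3 of Theorem \ref{thmNS1}, and Theorem \ref{thmNS3}. For SALT noise built from rigid motions we have $M_i=0$, so $\cN=H$ and (d) always holds.
\end{proof}

\subsection{Existence and Regularity}

If $N=2$, put $F(f)=-\cP(f\cdot\nabla f)$. If $N=3$ we truncate, in the spirit of [\cite{CKR}], and put
$$F(f)=-\chi(\norm f_{L^4}/m)\,\cP(f\cdot\nabla f).$$
Here $m\in\mathbb N$, and $\chi$ is a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants may depend on $m$. In both cases $\inner{F(f)}{f}=0$. Writing $f\cdot\nabla f=\operatorname{div}(f\otimes f)$, we find
\begin{equation}\label{Flip}
\norm{F(f)-F(g)}_{H^*}\le
\begin{cases}c\,(\norm f_{L^4}+\norm g_{L^4})\norm{f-g}_{L^4},&N=2,\\ c\,\norm{f-g}_{L^4},&N=3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:verify}
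Equation (\ref{NS}), with nonlinear term $F$, satisfies Assumption Set B with $\theta=1/2$, $\mu=1/4$ and
$$\cR_i=R_i,\qquad\cF=F+\mathcal Q,\qquad\mathcal Q=\frac12\sum_i\left(L_iR_i+R_iL_i+R_i^2\right).$$
\end{lemma}

\begin{proof}
Take $\ell_i=c(\norm{\xi_i}_{W^{2,\infty}}+\norm{C_i}_{W^{1,\infty}})$, and drop the index $i$ where convenient. The embeddings of $\bar H$ hold by Proposition \ref{spaces}.

\emph{Assumption \ref{B1}.} Since $\xi$ is divergence-free and tangent to the boundary, $\xi\cdot\nabla$ is antisymmetric in $L^2$ on $W^{1,2}$. For $f\in\bar H$ and $q\in C^\infty(\bar\Dom)$ this gives
$$\int_\Dom Lf\cdot\nabla q=-\int_\Dom f\cdot\nabla(\xi\cdot\nabla q)=0.$$
So $Lf\in U$, which justifies (\ref{split}). For $\phi\in V$ we have $L\phi\in\bar H$. Its trace vanishes, because $\phi$ has zero trace and $\xi\cdot\nabla$ is a tangential derivative. Hence $L:V\to H$.

Antisymmetry gives (\ref{skewU}) directly. It also gives (\ref{skewH}), since
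$$\norm{\partial_kL\phi-\xi\cdot\nabla\partial_k\phi}_{L^2}\le c\norm\xi_{W^{2,\infty}}\norm\phi_H.$$

\emph{Assumption \ref{B2}.} The operator $R_i$ is bounded on $U$ and from $H$ to $\bar H$, with norms at most $\ell_i$. By Proposition \ref{spaces} and interpolation,
$$\norm{R_if}_{1/4}\le c\ell_i\norm f_U^{3/4}\norm f_H^{1/4}.$$

\emph{Assumption \ref{B3}.} The bounds above give $\norm{\mathcal Qf}_U\le c\norm f_H$. We also have $\norm{\mathcal Qf}_{H^*}\le c\norm f_U$. This is immediate for $L_iR_i$ and $R_i^2$. For $R_iL_i$, apply (\ref{Si}) to $\inner{L_if}{\cP(M_i^\top g)}$, noting that $\cP(M_i^\top g)\in\bar H$ when $g\in H$.

It remains to treat $F$. The bound (\ref{F1}) follows from (\ref{Flip}), Young's inequality and
$$\norm f_{L^4}\le c\norm f_U^{1-N/4}\norm f_H^{N/4}.$$
For (\ref{F2}), write $f=\phi+z$. The embeddings $W^{5/4,2}\hookrightarrow L^{12}$ and $W^{1/4,2}\hookrightarrow L^{12/5}$ give
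\begin{align*}
\norm{f\cdot\nabla z}_{L^2}^2&\le c\left(\norm\phi_H^{3/2}\norm\phi_V^{1/2}+\norm z_{5/4}^2\right)\norm z_{5/4}^2\\
&\le\varepsilon\norm\phi_V^2+c_\varepsilon\left(1+\norm z_{5/4}^4\right)\left(1+\norm\phi_H^2\right).
\end{align*}
Next, $\norm{f\cdot\nabla\phi}_{L^2}^2\le c\norm f_{L^4}^2\norm{\nabla\phi}_{L^4}^2$. If $N=2$, this is at most
$$c\norm f_U\norm f_H\norm\phi_H\norm\phi_V\le\varepsilon\norm\phi_V^2+c_\varepsilon\norm f_U^2\norm f_H^2\norm\phi_H^2.$$
If $N=3$, we may suppose that $\norm f_{L^4}\le2m$, and then it is at most
$$c\norm\phi_H^{1/2}\norm\phi_V^{3/2}\le\varepsilon\norm\phi_V^2+c_\varepsilon\norm\phi_H^2.$$
This proves (\ref{F2}).
\end{proof}

\begin{lemma}\label{lem:weight}
For $\alpha\in(1/2,1)$ and $f\in\bar H$, the field $z_t=e^{-\nu tA}f$ satisfies $\norm{\rho^\alpha\nabla^2z}_{L^2L^2}\le c\norm f_{\bar H}$.
\end{lemma}

\begin{proof}
For $v\in C^\infty(\bar\Dom)$ we have $\rho^\alpha v\in W^{1,2}_0$ and
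$$\Delta(\rho^\alpha v)=\rho^\alpha\Delta v+\mathcal Ev,\qquad\mathcal Ev:=2\operatorname{div}(v\nabla\rho^\alpha)-v\Delta\rho^\alpha.$$
Hardy's inequality $\norm{\varphi/\rho}_{L^2}\le c\norm{\nabla\varphi}_{L^2}$ on $W^{1,2}_0$ shows that
\begin{equation}\label{hardy}
\norm{\mathcal Ev}_{W^{-1,2}}\le c\norm{\rho^{\alpha-1}v}_{L^2},\qquad\norm{\rho^\alpha\partial_jv}_{W^{-1,2}}\le c\norm v_{L^2}.
\end{equation}
The second bound extends to all $v\in L^2$. As $1-\alpha<1/2$, Proposition \ref{spaces} gives
\begin{equation}\label{lower}
\norm{\rho^{\alpha-1}\nabla z}_{L^2L^2}\le c\norm z_{L^2U_{2-\alpha}}\le c\norm f_{1-\alpha}\le c\norm f_{\bar H}.
\end{equation}

For $t>0$ the field $z_t$ is smooth on $\bar\Dom$, and each $\omega^{jk}=\partial_jz^k-\partial_kz^j$ solves the heat equation in $\Dom$. Hence $y=\rho^\alpha\omega^{jk}$ solves $\partial_ty-\nu\Delta y=-\nu\mathcal E\omega^{jk}$ with Dirichlet conditions. By (\ref{hardy}), $y\in CW^{-1,2}$, and $\norm{y_0}_{L^2}\le c\norm f_{\bar H}$. Apply (\ref{duhamel}) to the Dirichlet Laplacian. Together with (\ref{hardy}) and (\ref{lower}), this gives
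$$\norm{\rho^\alpha\nabla\omega^{jk}}_{L^2L^2}\le c\norm f_{\bar H}.$$
The same bound holds for $\rho^\alpha\Delta z$, because $\Delta z^k=\sum_j\partial_j\omega^{jk}$. Finally, (\ref{hardy}) gives
$$\norm{\nabla(\rho^\alpha\partial_jz)}_{L^2}\le c\norm{\rho^\alpha\partial_j\Delta z+\mathcal E\partial_jz}_{W^{-1,2}}\le c\left(\norm{\rho^\alpha\Delta z}_{L^2}+\norm{\rho^{\alpha-1}\nabla z}_{L^2}\right).$$
One more use of (\ref{lower}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNS1}]
Consider first the equation with nonlinear term $F$. By (\ref{Si}), for $v\in H$,
\begin{equation}\label{coercive}
\sum_i\left(\inner{G_i^2v}{v}+\norm{G_iv}_U^2\right)=\sum_i\inner{G_iv}{(S_i^*+R_i+R_i^*)v}\le c\norm v_H\norm v_U.
\end{equation}
We have (\ref{Flip}) and $U_{N/4}\hookrightarrow L^4$. So Proposition \ref{weak} applies, with $(r,p)=(1/2,1)$ if $N=2$ and $(r,p)=(3/4,0)$ if $N=3$, and it gives a global weak solution.

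By Lemma \ref{lem:verify} and Theorem \ref{thmB}, on every $[0,T]$ this solution lies in $CH\cap L^2W^{s,2}$ for $s<3/2$, and differs from $Z$ by an element of $L^2V$. The weighted bound follows from Lemmas \ref{lem:weight} and \ref{lem:transfer}, with $X=\{f\in H:\rho^\alpha\nabla^2f\in L^2\}$.

Let $v$ be the difference of two solutions of this equation, with the same initial condition, defined up to a stopping time. Proposition \ref{energy}, (\ref{coercive}) and (\ref{F1}) for $F$ show that $X=\norm v_U^2$ satisfies the hypothesis of Lemma \ref{gronwall} with $X_0=0$ and $\beta=0$. Hence $v=0$. This completes the case $N=2$.

For $N=3$, denote the solution by $u^m$ and let $\tau_m=\inf\{t:\norm{u_t^m}_{L^4}\ge m\}$. By the uniqueness just shown, $u^{m'}=u^m$ on $[0,\tau_m]$ for $m'>m$. Set $\Theta=\sup_m\tau_m$ and $u=u^m$ on $[0,\tau_m]$. Each $u^m$ is continuous in $L^4$, so $\Theta>0$ and items 1 and 2 hold.

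A local solution $(v,\tau)$ is also continuous in $L^4$, by interpolation. It therefore agrees with $u^m$ until $\tau$ or until its $L^4$ norm reaches $m$. For $m>\sup_{t\le\tau}\norm{v_t}_{L^4}$ this gives $\tau<\tau_m$, which is item 3.
\end{proof}

\subsection{The Failure of Strong Solutions}

\begin{proof}[Proof of Theorem \ref{thmNS2}]
It suffices to consider the equation with nonlinear term $F$ on $[0,T]$, for countably many $m$ and $T$. Clearly (a) implies (b).

That (b) implies (c) follows by applying to $\nabla u$ the standard inequality
$$\norm v_{W^{1/2,2}}\le c\left(\norm v_{L^2}+\norm{\rho^{1/2}\nabla v}_{L^2}\right).$$
To see this inequality, localise and flatten the boundary to $\{x_N=0\}$. The right side then controls $r\mapsto v(\cdot+re_N)$ in $L^2(\R_+;W^{1,2})\cap W^{1,2}(\R_+;L^2)$, and the trace of this space at $r=0$ is $W^{1/2,2}$.

Assume (c). By Proposition \ref{spaces}, $u\in L^2([a,b];U_{3/2})$. Item 2 of Theorem \ref{thmB} with $s=1/2$ shows that, for almost every $t\in[a,b]$ and every $i$,
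$$R_iu_t\in U_{1/2}\cap\bar H=H.$$
Since $\cN$ is closed and $u$ is continuous in $H$, (d) follows.

If (d) holds, then $\sum_i\norm{R_iu_t}_H^2\le c\norm{u_t}_H^2$ on $[a,b]$. Item 2 of Theorem \ref{thmB} with $s=1$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNS3}]
We begin with two observations. The first is that
\begin{equation}\label{harmonic}
\int_\Dom M_if\cdot\nabla\pi=0\qquad\text{for all }f\in\cN\text{ and all harmonic polynomials }\pi.
\end{equation}
Indeed, $v=M_if-\cP(M_if)$ is a gradient and lies in $W^{1,2}_0$. Its extension by zero is curl-free on $\R^N$ and compactly supported. As $N\ge2$, it equals $\nabla q$ for a compactly supported $q$. Since $\cP(M_if)$ is orthogonal to gradients, the integral in (\ref{harmonic}) equals $\int_{\R^N}\nabla q\cdot\nabla\pi=0$.

The second observation is algebraic. Let $\mathcal S$ be the space of symmetric trace-free matrices. Then
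\begin{equation}\label{algebra}
\operatorname{tr}M=0\ \text{ and }\ QM\text{ is symmetric for all }Q\in\mathcal S\qquad\Longrightarrow\qquad M+M^\top=0.
\end{equation}
For orthonormal vectors $e,e'$, the choice $Q=e\otimes e'+e'\otimes e$ gives $e\cdot Me=e'\cdot Me'$. So the diagonal entries of $M$ in any orthonormal basis are equal, and hence zero. This proves (\ref{algebra}).

\emph{Item 1.} Suppose that $\cN=H$, and write $M=M_i$. By (\ref{harmonic}), $M^\top\nabla\pi$ is orthogonal to $C^\infty_{0,\sigma}$, so it is curl-free. In other words,
$$\sum_l\left(\partial_kM_{lj}\,\partial_l\pi+M_{lj}\,\partial_k\partial_l\pi\right)\quad\text{is symmetric in }j,k.$$
Taking $\pi$ linear shows that $\partial_kM_{lj}$ is symmetric in $j,k$. Taking $\pi=\frac12x\cdot Qx$ with $Q\in\mathcal S$ then shows that $QM$ is symmetric.

Now $M$ is $D\xi_i$ or $D\xi_i+(D\xi_i)^\top$, and both are trace-free. So (\ref{algebra}) gives $D\xi_i+(D\xi_i)^\top=0$, and every $\xi_i$ is a rigid motion. The remaining claims hold because $\cN$ is a closed subspace and $C^\infty_{0,\sigma}$ is dense in $H$.

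\emph{Item 2.} Let $f\in\cN$. For SALT noise, take $\pi=x_l$ in (\ref{harmonic}) and integrate by parts to obtain
\begin{equation}\label{explicit}
\int_\Dom\xi_i\cdot\partial_lf=0\qquad\text{for all }i,l.
\end{equation}
By density each $\partial_lf$ is a gradient, so $\partial_jf^k-\partial_kf^j$ is constant for all $j,k$. Hence $\Delta f=0$, and $f=0$ because its trace vanishes.

For pure transport noise, the choice $\pi=\frac12x\cdot Qx$ gives $\int_\Dom\xi_i\cdot Qf=0$. By density $Qf$ is a gradient, so $Q\,Df$ is symmetric almost everywhere, for all $Q\in\mathcal S$. By (\ref{algebra}), $f$ is a rigid motion. Its trace vanishes, so $f=0$.
\end{proof}

\begin{remark}
Condition (\ref{explicit}) gives explicit counterexamples. For SALT noise with $0\ne\xi_1\in C^\infty_{0,\sigma}$, the datum $u_0=\partial_1\xi_1$ has $\int\xi_1\cdot\partial_1u_0=-\norm{\partial_1\xi_1}_{L^2}^2\ne0$. So there is no local strong solution, although both the noise and the datum are smooth and supported away from the boundary.
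\end{remark}

\begin{remark}
For degenerate noise, exceptional data do occur. In a disc, take SALT noise for which every $\xi_i$ is circular, that is of the form $\varphi(|x|)x^\perp$. For circular $f$ we have $L_if=0$, and $M_if$ is a gradient, so $G_if=0$. Deterministic circular flows are then strong solutions of (\ref{NS}). In general we do not describe the data in $\cN$ whose trajectories remain in $\cN$.
\end{remark}

\section{Appendix}\label{sec:app}

\subsection{A Gr\"onwall Lemma in Probability}

The following is a variant of the stochastic Gr\"onwall lemmas of [\cite{Sch}] and the appendix of [\cite{AV}].

\begin{lemma}\label{gronwall}
Let $\tau\le T$ be a stopping time, $X\ge0$ a continuous adapted process and $M$ a continuous local martingale. Let $\alpha,\beta,y\ge0$ be progressively measurable and pathwise integrable on $[0,\tau]$. Suppose that on $[0,\tau]$ the process $X-M$ is absolutely continuous, with derivative at most $\alpha X+\beta-y$. Then for all $\lambda,\delta,R>0$,
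$$\PP\Big(\sup_{t\le\tau}X_t+\int_0^\tau y\ge\lambda\Big)\le\frac{2e^R\delta}{\lambda}+\PP\Big(X_0+\int_0^\tau\beta>\delta\Big)+\PP\Big(\int_0^\tau\alpha>R\Big).$$
In particular, consider a family for which $\int_0^\tau\alpha$ is bounded in probability. If $X_0+\int_0^\tau\beta$ is bounded in probability, or tends to zero in probability, then the same holds for $\sup_{t\le\tau}X_t+\int_0^\tau y$.
\end{lemma}

\begin{proof}
Let $E_t=\exp(-\int_0^t\alpha)$. On $[0,\tau]$,
$$0\le E_tX_t+\int_0^tEy\le X_0+\int_0^t\beta+\int_0^tE\,dM.$$
Put $\tau'=\tau\wedge\inf\{t:X_0+\int_0^t\beta>\delta\}$. Then $Y=\delta+\int_0^{\cdot\wedge\tau'}E\,dM$ is a non-negative local martingale, so $\PP(\sup Y\ge\lambda')\le\delta/\lambda'$ for every $\lambda'>0$. Outside the two events on the right of the claim, we have $\tau'=\tau$ and $\sup_{t\le\tau}X_t+\int_0^\tau y\le2e^R\sup Y$.
\end{proof}

\subsection{Useful Results from the Literature}

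The first two results are stated in the pathwise form obtained by stopping.

\begin{proposition}[{[\cite{PR}] Theorem 4.2.5}]\label{energy}
Let $X_1\hookrightarrow X_0\hookrightarrow X_{-1}$ be a Gelfand triple of separable Hilbert spaces. Suppose that $dY=f\,dt+g\,d\cW$ in $X_{-1}$, with $Y_0\in X_0$ and progressively measurable $Y\in L^2X_1$, $f\in L^2X_{-1}$ and $g\in L^2X_0$. Then $Y\in CX_0$ and
$$d\norm Y_{X_0}^2=\left(2\inner fY_{X_{-1}\times X_1}+\norm g_{X_0}^2\right)dt+2\sum_i\inner{g_i}{Y}_{X_0}dW^i.$$
\end{proposition}

\begin{proposition}[{[\cite{NVW}] Theorems 1.1 and 1.2; see also [\cite{DPZ}]}]\label{convolution}
Let $s\ge0$ and $p\in[2,\infty)$, and let $g\in L^pU_s$ be progressively measurable. Then $Z_t=\int_0^te^{-\nu(t-r)A}g_r\,d\cW_r$ solves $dZ=-\nu AZ\,dt+g\,d\cW$. It belongs to $CU_s\cap L^pU_{1+s}$, and to $CU_{s'}$ for every $s'<1+s-2/p$.
\end{proposition}

\begin{proposition}[{A case of [\cite{AV}] Theorem 3.5}]\label{weak}
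Let $A_0:H\to H^*$ and $B_0:H\to\mathscr L^2(\mathfrak U;U)$ be bounded and linear, with
$$2\inner{A_0f}{f}+\norm{B_0f}_U^2\le c\norm f_U^2-\gamma\norm f_H^2$$
for some $\gamma>0$. Let $F:H\to H^*$ satisfy $F(0)=0$, $\inner{F(f)}{f}=0$ and
$$\norm{F(f)-F(g)}_{H^*}\le c\left(1+\norm f_r^p+\norm g_r^p\right)\norm{f-g}_r,$$
where $r\in(0,1)$, $p\ge0$ and $r(1+p)\le1$. Then for every $U$-valued initial condition, the equation $du=[A_0u+F(u)]dt+B_0u\,d\cW$ has a unique global weak solution.
\end{proposition}

\begin{proposition}\label{spaces}
In the setting of Section \ref{sec:NS}, the following hold, with equivalent norms.
\begin{enumerate}
\item The projector $\cP$ is bounded on $W^{1,2}$, the space $H$ consists of the elements of $\bar H$ with zero trace, $U_2=V$, and $\bigcap_sU_s\subset C^\infty(\bar\Dom)$.
\item $U_s=U\cap W^{s,2}$ for $0\le s<1/2$, and $U_s=H\cap W^{s,2}$ for $1\le s\le2$.
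\item $U_{1/2}=\{f\in U\cap W^{1/2,2}:\rho^{-1/2}f\in L^2\}$. In particular $U_{1/2}\cap\bar H=H$.
\item $\norm{\rho^{-s}v}_{L^2}\le c\norm v_{W^{s,2}}$ for $0\le s<1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1 see [\cite{Te}] Chapter 1. For $0\le s\le2$, the space $U_s$ is the intersection of $U$ with the domain of the power $s/2$ of the Dirichlet Laplacian [\cite{FM}, \cite{Gi}]. The description of these domains and item 4 are classical; see [\cite{LM}] Chapter 1. For the last claim of item 3, note that if $f\in W^{1,2}$ then $\int_{\{\rho=r\}}|f|^2\to\int_{\partial\Dom}|f|^2$ as $r\to0$. So $\int_\Dom|f|^2/\rho<\infty$ forces the trace to vanish.
\end{proof}

\end{document}
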